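\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,booktabs,tikz}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm e}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\per}{per}
\newcommand{\inc}[3]{\{#1,#2\}\rightsquigarrow #3}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\title[Non-Separable Translates]
{Non-Separable Translates: Counterexamples to a Perimeter Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Finitely many planar convex bodies form a non-separable family when every
line that misses all of them leaves all of them on one side. K.~Bezdek and
Z.~L\'angi conjectured that the convex hull of a non-separable family of $n$
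translates of the unit disk $M$ of a normed plane has perimeter at most
$4n-4+\per_M(M)$, the value for a straight row. We disprove this conjecture.
It holds in every norm for $n\le3$, but for a parallelogram it fails for every
$n\ge10$. The excess grows linearly, since the perimeter can be at least
$4.018n-4$, and the failure persists for some smooth, strictly convex norms.
The large examples use a chain of bridges whose coordinates are given by
harmonic sums. The same chain gives non-separable families of homothetic
simplices whose covering factors approach $2\E/(2\E-1)=1.22539\ldots$ as the
dimension grows, improving the lower bound $1.06318\ldots$. The perimeter
problem for Euclidean disks remains open.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

A finite family of convex bodies in $\R^d$ is an \emph{NS-family}, or is
\emph{non-separable}, if every hyperplane that misses all its members has
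all of them on the same side. Let $M\subset\R^2$ be a convex body symmetric
about the origin, and let $\|\cdot\|_M$ be the norm with unit disk $M$. We
write $\per_M(C)$ for the length, in this norm, of the boundary of a compact
convex set $C$; a segment is counted twice. Put
\[
\Pi_n(M)=\sup\Bigl\{\per_M\Bigl(\conv\bigcup\mathcal F\Bigr):
\mathcal F\text{ is an NS-family of $n$ translates of }M\Bigr\}.
\]
This quantity does not change when $M$ is replaced by a nonsingular linear
image. A straight row of $n$ translates, each touching the next, has
perimeter $4n-4+\per_M(M)$.

The study of NS-families began with the circle covering theorem of Goodman
and Goodman \cite{GG}. Hadwiger \cite{Hadwiger} proved that the Euclidean
perimeter of the convex hull of a planar NS-family is at most the sum of the
perimeters of its members. Bezdek and L\'angi \cite{BL2016} showed that, for
homothets of any centrally symmetric body, a straight row requires the
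largest covering homothet. In their survey
\cite[Section~2.2, Conjecture~1]{BL2024} they conjectured that a straight
row also maximizes the perimeter:
\begin{equation}\label{eq:conjecture}
\Pi_n(M)\le4n-4+\per_M(M)\qquad\text{for every $M$ and every $n\ge1$}.
\end{equation}
They proved this for three Euclidean disks. They also proved the bound for
families of disks that are \emph{successively} non-separable, meaning that
each member after the first meets the convex hull of its predecessors, and
noted that this argument applies in every norm. A related problem for the
Euclidean perimeter of squares, in which only separating lines parallel to
the sides are forbidden, is solved in \cite{BL2025}.

We show that \eqref{eq:conjecture} is false, even to leading order in $n$.
For an origin-symmetric parallelogram $Q$ we have $\per_Q(Q)=8$, so the
conjectured bound is $4n+4$.

\begin{theorem}\label{thm:main}
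Let $Q$ be an origin-symmetric parallelogram. For every $n\ge1$,
\begin{equation}\label{eq:main}
\Pi_n(Q)\ge4.018\,n-4.
\end{equation}
More generally, if $Q\subseteq M\subseteq\sigma Q$, then
\begin{equation}\label{eq:near}
\Pi_n(M)\ge\frac{4.018\,n-12}{\sigma}+\per_M(M).
\end{equation}
Hence \eqref{eq:conjecture} fails for all large $n$ whenever $\sigma<1.0045$.
\end{theorem}

For example, the unit disk of the $\ell_p$ norm satisfies the hypothesis
with $\sigma=2^{1/p}$. It is therefore a smooth, strictly convex
counterexample for $160\le p<\infty$.

The families in Theorem~\ref{thm:main} are large. There is also a small
counterexample, whose verification consists of five rational inequalities.

\begin{theorem}\label{thm:small}
Inequality \eqref{eq:conjecture} holds for every $M$ when $n\le3$. For every
$n\ge10$ there is an NS-family of $n$ translates of $Q$, with pairwise
disjoint interiors, whose convex hull has perimeter $4n+4+\frac1{25}$.
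\end{theorem}

The construction has a second application. The \emph{covering factor} of a
family $(\xi_i+\tau_iK)_i$ of positive homothets of a convex body
$K\subset\R^d$ is $s/\sum_i\tau_i$, where $s$ is the ratio of a smallest
positive homothet of $K$ containing the family. Let $\lambda^{(d)}$ be its
supremum over all $K\subset\R^d$ and all NS-families. Bezdek and L\'angi
\cite{BL2016} proved that $\lambda^{(d)}$ is nondecreasing in $d$ and exceeds
$1.0515$ for $d\ge2$, and asked whether it is bounded. Akopyan, Balitskiy and
Grigorev \cite{ABG} proved $\lambda^{(d)}\le(d+1)/2$. Lian, Xue and Yuan
\cite{LXY} recently obtained $\lambda^{(2)}>1.06318$. To our knowledge, no
larger lower bound has appeared in any dimension.

\begin{theorem}\label{thm:simplices}
For integers $k\ge1$, $d\ge2k$ and every real $\kappa>1$,
\begin{equation}\label{eq:simplices}
\lambda^{(d)}\ge
\frac{2k+\kappa}
{\Bigl(2-\E^{-1}+\dfrac{1+\E^{-2}}{2(\kappa-1)}\Bigr)k+\kappa}.
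\end{equation}
In particular, $\lambda^{(d)}>1.0747$ for $d\ge8$, and
$\lambda^{(d)}\ge\dfrac{2\E}{2\E-1}-O(d^{-1/2})$.
\end{theorem}

Our method comes from \cite{LXY}. There a hypothetical separating line
colors the members by side, and small members called \emph{bridges} meet
segments joining other members, so that colors propagate. Each bridge in a
chain lies on a segment from its predecessor and on a segment from its
successor; see \cite[Lemmas~2.2 and~5.1]{LXY}. In that paper three chains are
closed up by a cyclic symmetry.

We instead attach a chain to an \emph{anchor}, a subfamily that is already
known to have one color. The segment joining the two ends of the chain meets
the anchor. At least one end therefore has the color of the anchor, and this
color can travel from either end to the other. The two directions of travel
use different coordinates. As a result, a member in the middle of the chain
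contributes to two widths at once, whereas a member of a successively
non-separable family contributes only one unit to their sum.

Section~\ref{sec:model} sets up the coloring argument, and
Section~\ref{sec:small} proves Theorem~\ref{thm:small}.
Section~\ref{sec:chains} constructs the long chains. We use them for
translates in Section~\ref{sec:translates} and for simplices in
Section~\ref{sec:simplices}. Section~\ref{sec:limit} describes their limiting
curve and lists the cases that remain open.

\section{Perimeters and segment relations}\label{sec:model}

It is convenient to keep the size of the members as a parameter. For a
nonempty finite set $Z\subset\R^2$ and $\delta>0$, put
\[
\mathcal F(Z,\delta)=\bigl(z+\tfrac\delta2M\bigr)_{z\in Z}.
\]
Dilation by $2/\delta$ turns this into a family of translates of $M$. Let
$\Pi(Z,\delta)$ be the perimeter of the convex hull of the dilated family.
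By linear invariance we may take
\[
Q=\{z\in\R^2:|z_1|+|z_2|\le1\}.
\]
We write $e_r$ for the standard basis vectors, and $w_r(Z)$ for the
difference between the largest and smallest $r$th coordinates in $Z$.

\begin{lemma}[Perimeter of the hull]\label{lem:perimeter}
We have $\Pi(Z,\delta)=\frac2\delta\per_M(\conv Z)+\per_M(M)$. For $M=Q$,
\begin{equation}\label{eq:widths}
\Pi(Z,\delta)=\frac4\delta\bigl(w_1(Z)+w_2(Z)\bigr)+8.
\end{equation}
\end{lemma}
\begin{proof}
The hull of the dilated family is $\frac2\delta\conv Z+M$. Perimeter is
additive under Minkowski addition. For polygons this holds because the edge
of a sum with a given outer normal is the sum of the corresponding faces,
and the general case follows by approximation. Along the boundary of a convex
set, each coordinate runs through its range once in each direction. Thus the
perimeter in the norm of $Q$ is twice the sum of the two coordinate widths,
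which gives \eqref{eq:widths}.
\end{proof}

Following \cite{LXY}, for convex sets $B,C,D$ in $\R^d$ we write
$\inc{B}{C}{D}$ when $D$ meets $\conv(B\cup C)$, and call this a
\emph{segment relation}. If $B$ and $C$ lie in an open half-space, the
relation prevents $D$ from lying in the opposite one.

Let $\mathcal A$ be a nonempty NS-family in $\R^d$, and put
$A=\conv\bigcup\mathcal A$. A sequence $P_0,\ldots,P_m$ of convex bodies is a
\emph{chain anchored at $\mathcal A$} if
\begin{align}
&\inc{P_0}{P_m}{A},\label{eq:ends}\\
&\inc{P_i}{A}{P_j}\qquad\text{whenever }|i-j|=1.\label{eq:steps}
\end{align}
No member of the chain is required to meet $A$.

\begin{lemma}[Anchor criterion]\label{lem:anchor}
The family formed by $\mathcal A$ and finitely many chains anchored at
$\mathcal A$ is NS.
\end{lemma}
\begin{proof}
Take a hyperplane that misses every member, and color the members by side.
Since $\mathcal A$ is NS, its members have one color, say blue, and $A$ lies
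in the blue open half-space. Consider one of the chains. By \eqref{eq:ends},
its ends cannot both be red. By \eqref{eq:steps}, every neighbor of a blue
member is blue. Hence the whole chain is blue.
\end{proof}

For translates, segment relations can be read off from the centers.

\begin{lemma}[Distance test]\label{lem:distance}
The members of $\mathcal F(Z,\delta)$ centered at $p,a,q$ satisfy
$\inc{p+\frac\delta2M}{a+\frac\delta2M}{q+\frac\delta2M}$ if and only if
$\|q-z\|_M\le\delta$ for some $z\in[p,a]$.
\end{lemma}
\begin{proof}
The hull of the first two members is $[p,a]+\frac\delta2M$, and
$\frac\delta2M-\frac\delta2M=\delta M$.
\end{proof}

Our planar anchors consist of two perpendicular rows of copies of
$\frac\delta2Q$, with centers
\begin{equation}\label{eq:rows}
Z_{\ell,\ell'}=\{-i\delta e_1:0\le i\le\ell\}\cup
\{-i\delta e_2:0\le i\le\ell'\}.
\end{equation}
Consecutive members touch, so $\mathcal F(Z_{\ell,\ell'},\delta)$ is NS.
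Increasing $\ell$ preserves \eqref{eq:ends} and \eqref{eq:steps}. If
$-\ell\delta e_1$ is a leftmost center of the whole family, then each member
added to this row increases the perimeter \eqref{eq:widths} by exactly $4$.

\section{Small families}\label{sec:small}

The two propositions in this section prove Theorem~\ref{thm:small}.

\subsection{At most three members}

\begin{proposition}\label{prop:three}
Inequality \eqref{eq:conjecture} holds for every $M$ when $n\le3$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:perimeter} with $\delta=2$, we must show that the hull of
the centers has perimeter at most $4n-4$. This is clear for $n=1$. For $n=2$
the members intersect, so their centers are at distance at most $2$.

Let $n=3$, and denote the centers by $z^1,z^2,z^3$. Each member meets the
hull of the other two, since otherwise a line would separate it from them.
Fix $\varepsilon>0$. Lemma~\ref{lem:distance}, followed by a small
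perturbation, gives positive weights with $a_{ij}+a_{ik}=1$ such that
\[
c_i=z^i-a_{ij}z^j-a_{ik}z^k,\qquad\|c_i\|_M\le2+\varepsilon
\qquad(\{i,j,k\}=\{1,2,3\}).
\]
Eliminating $z^k$ gives
$a_{jk}c_i-a_{ik}c_j=(1-a_{ij}a_{ji})(z^i-z^j)$. Therefore
\[
\|z^i-z^j\|_M\le(2+\varepsilon)\frac{a_{ik}+a_{jk}}{1-a_{ij}a_{ji}}
=(2+\varepsilon)(1+b_{ij}),\qquad
b_{ij}=\frac{a_{ik}a_{jk}}{1-a_{ij}a_{ji}}.
\]
Put $\xi=a_{12}/a_{13}$, $\eta=a_{23}/a_{21}$ and $\zeta=a_{31}/a_{32}$.
Since $1-a_{ij}a_{ji}=a_{ik}a_{jk}+a_{ij}a_{jk}+a_{ik}a_{ji}$, we have
\[
b_{12}=\frac{\eta}{1+\eta+\xi\eta},\qquad
b_{23}=\frac{\zeta}{1+\zeta+\eta\zeta},\qquad
b_{31}=\frac{\xi}{1+\xi+\zeta\xi}.
\]
Clearing denominators verifies
\[
1-b_{12}-b_{23}-b_{31}=
\frac{(\xi\eta\zeta-1)^2}
{(1+\eta+\xi\eta)(1+\zeta+\eta\zeta)(1+\xi+\zeta\xi)}\ge0,
\]
which is the identity in Routh's theorem on the triangle cut out by three
cevians \cite[Section~13.7]{Coxeter}. The three distances thus have sum at
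most $4(2+\varepsilon)$. Letting $\varepsilon\to0$ proves the claim.
\end{proof}

\subsection{Ten members}

Take $M=Q$ and $\delta=100$. The anchor has the seven centers $Z_{3,3}$,
among which we name
\[
o=(0,0),\qquad a_1=(-300,0),\qquad a_2=(0,-300).
\]
The chain has the three centers
\begin{equation}\label{eq:ten}
p_0=(-31,145),\qquad p_1=(86,65),\qquad p_2=(156,-62).
\end{equation}
Figure~\ref{fig:ten} shows the family.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.1,line join=round]
\foreach \x/\y in {0/0,-1/0,-2/0,-3/0,0/-1,0/-2,0/-3}{
 \begin{scope}[shift={(\x,\y)}]
 \filldraw[fill=black!12,draw=black!60]
   (0.5,0)--(0,0.5)--(-0.5,0)--(0,-0.5)--cycle;
 \fill (0,0) circle[radius=.8pt];
 \end{scope}}
\foreach \x/\y in {-0.31/1.45,0.86/0.65,1.56/-0.62}{
 \begin{scope}[shift={(\x,\y)}]
 \filldraw[fill=blue!18,draw=blue!65!black]
   (0.5,0)--(0,0.5)--(-0.5,0)--(0,-0.5)--cycle;
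 \fill (0,0) circle[radius=.8pt];
 \end{scope}}
\draw[densely dashed] (-0.31,1.45)--(1.56,-0.62)--(0,0)--cycle;
\draw[densely dashed] (-3,0)--(0.86,0.65)--(0,-3);
\node[above,font=\small] at (-0.31,1.45) {$p_0$};
\node[above,font=\small] at (0.86,0.65) {$p_1$};
\node[below,font=\small] at (1.56,-0.62) {$p_2$};
\node[below,font=\small] at (0,0) {$o$};
\node[below,font=\small] at (-3,0) {$a_1$};
\node[below,font=\small] at (0,-3) {$a_2$};
\end{tikzpicture}
\caption{The ten-member counterexample, with the anchor in gray. Each of the
five dashed segments passes within distance $\delta$ of the corresponding
target center in Table~\ref{tab:ten}.}
\label{fig:ten}
\end{figure}

\begin{proposition}\label{prop:ten}
For $n\ge10$, let $Z=Z_{n-7,3}\cup\{p_0,p_1,p_2\}$. Then $\mathcal F(Z,100)$
is an NS-family of $n$ members with pairwise disjoint interiors, and
$\Pi(Z,100)=4n+4+\frac1{25}$.
\end{proposition}
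\begin{proof}
Each row of Table~\ref{tab:ten} gives a point of a segment whose distance
from a third center is less than $100$. By Lemma~\ref{lem:distance}, the
first row proves \eqref{eq:ends}, and the other four prove \eqref{eq:steps}.
Lemma~\ref{lem:anchor} shows that the family is NS.

Distinct centers of the anchor are at distance at least $100$, and so are
distinct points in \eqref{eq:ten}. The anchor centers have nonpositive
coordinates, so each $p_i$ is at distance at least $145$ from all of them.
The interiors are therefore disjoint. Finally,
\[
w_1(Z)+w_2(Z)=\bigl(100(n-7)+156\bigr)+(300+145)=100(n-1)+1,
\]
and \eqref{eq:widths} gives the stated perimeter.
\end{proof}

\begin{table}[htbp]
\centering
\caption{The five relations for the ten-member family. The listed point is
$\theta$ times the first source plus $1-\theta$ times the second. Its
distance from the target is measured in the norm of $Q$.}
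\label{tab:ten}
\begin{tabular}{ccccc}
\toprule
Sources & Target & $\theta$ & Point & Distance\\\midrule
$p_2,\ p_0$ & $o$   & $145/207$ & $(20698/207,\ 0)$   & $100-2/207$\\
$p_0,\ o$   & $p_1$ & $13/29$   & $(-403/29,\ 65)$    & $100-3/29$\\
$p_2,\ o$   & $p_1$ & $43/78$   & $(86,\ -1333/39)$   & $100-32/39$\\
$p_1,\ a_2$ & $p_2$ & $238/365$ & $(20468/365,\ -62)$ & $100-28/365$\\
$p_1,\ a_1$ & $p_0$ & $269/386$ & $(-31,\ 17485/386)$ & $100-115/386$\\
\bottomrule
\end{tabular}
\end{table}

\section{Harmonic chains}\label{sec:chains}

We now replace the three points \eqref{eq:ten} by a long sequence. We first
choose it so that unit steps suffice when the anchor is the whole negative
quadrant. We then compute the error caused by using a bounded anchor.

\subsection{The recurrence}

Fix an integer $N\ge1$, and let $J$ be the least integer greater than $N$
with $\sum_{i=N}^{J-1}1/i\ge1$. Put
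\[
h_j=\min\Bigl\{1,\ \sum_{i=N}^{j-1}\frac1i\Bigr\}\qquad(N\le j\le J).
\]
Thus $h_N=0$, $h_J=1$, and $h_{j+1}=h_j+1/j$ except possibly at the last
step, which may be shorter. Summing the inequalities
$0\le1/i-\log(1+1/i)\le1/i-1/(i+1)$ gives
\[
\log\frac jN\le\sum_{i=N}^{j-1}\frac1i\le\log\frac jN+\frac1N.
\]
It follows that
\begin{equation}\label{eq:J}
\E^{1-1/N}N\le J<\E N+1,\qquad
\Bigl|h_j-\log\frac jN\Bigr|\le\frac1N\quad(N\le j\le J).
\end{equation}

Let $\rho(x,y)=(y,x)$. Define points $f_j$ for $N-J\le j\le J$ by
\begin{equation}\label{eq:chain}
f_j=\begin{cases}
(j,\,N-j),&0\le j\le N,\\
(j,\,-jh_j),&N\le j\le J,\\
\rho f_{N-j},&N-J\le j\le0.
\end{cases}
\end{equation}
The formulas agree at $j=0$ and $j=N$, and $\rho f_j=f_{N-j}$ for every $j$.
These are $2J-N+1$ distinct points of $[-J,J]^2$, each with a positive
coordinate. The two ends are opposite:
\begin{equation}\label{eq:opposite}
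f_J=(J,-J)=-f_{N-J}.
\end{equation}
For a point $q$ of the chain, write $q^-=\max\{0,-q_1,-q_2\}$.

\begin{lemma}\label{lem:contacts}
Let $(p,q)=(f_i,f_j)$ with $|i-j|=1$. For a suitable choice of
$\{r,s\}=\{1,2\}$, one of the following holds.
\begin{enumerate}
\item[(I)] $q-\alpha e_r\in[0,p]$ for some $\alpha\in[0,1]$.
\item[(II)] $q-e_r=p-\beta e_s$, where
\[
1\le\beta\le2,\qquad 0\le p_r\le J-1,\qquad p_s\ge1-J,\qquad
(\beta-1)p_r\le q^-.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $0\le j<N$ we have $f_{j+1}-e_1=f_j-e_2$. Hence $(f_j,f_{j+1})$
satisfies (II) with $r=1$ and $\beta=1$.

For $N\le j<J$, put $\alpha_j=j(h_{j+1}-h_j)\in(0,1]$ and
$\beta_j=\alpha_j+h_{j+1}$. Substitution in \eqref{eq:chain} gives
\begin{equation}\label{eq:contacts}
f_j-\alpha_je_2=\frac{j}{j+1}f_{j+1},\qquad
f_{j+1}-e_1=f_j-\beta_je_2.
\end{equation}
The first identity proves (I) for $(f_{j+1},f_j)$. At least one of
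$\alpha_j$ and $h_{j+1}$ equals $1$, so $1\le\beta_j\le1+h_{j+1}\le2$.
Moreover,
\[
-jh_j\ge1-J,\qquad(\beta_j-1)j\le(j+1)h_{j+1}=f_{j+1}^-.
\]
The second identity therefore proves (II) for $(f_j,f_{j+1})$.

Every other ordered pair of neighbors is the image under $\rho$ of one of
these pairs, and $\rho$ only interchanges the two coordinates.
\end{proof}

\subsection{Passing to a bounded anchor}

Alternative (I) uses only the corner of the anchor. Alternative (II) uses a
ray parallel to a negative coordinate axis. We replace that ray by a segment
ending at a distant point of the axis.

\begin{lemma}\label{lem:bounded}
Suppose that $(p,q)$ satisfies \textup{(II)} and that $L\ge J+1$. Then:
\begin{enumerate}
\item[(a)] the segment $[p,-Le_s]$ contains $q-\alpha e_r$ for some $\alpha$
with $1\le\alpha\le1+2J/(L-J)$;
\item[(b)] the segment $[p-e_s,-Le_s]$ contains $q-\alpha e_r$ for some
$\alpha$ with $1\le\alpha\le1+q^-/(L-J)$.
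\end{enumerate}
\end{lemma}
\begin{proof}
For $\epsilon\in\{0,1\}$, put $\eta=(\beta-\epsilon)/(L+p_s-\epsilon)$. The
denominator is at least $L-J$. Also $0\le\eta\le1$, because
$1\le\beta\le2\le L+p_s$. The point
\[
(1-\eta)(p-\epsilon e_s)+\eta(-Le_s)
\]
has $s$th coordinate $p_s-\beta=q_s$ and $r$th coordinate
$(1-\eta)p_r=q_r-1-\eta p_r$. It is therefore $q-(1+\eta p_r)e_r$, where
\[
0\le\eta p_r\le\frac{(\beta-\epsilon)p_r}{L-J}.
\]
By (II), the numerator is at most $2J$ for $\epsilon=0$, and at most $q^-$
for $\epsilon=1$.
\end{proof}

\section{Long chains of translates}\label{sec:translates}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $M=Q$ and
\[
\delta=\frac{10}9,\qquad\ell=\lceil17.1J\rceil,\qquad L=\ell\delta\ge19J.
\]
Let $Z$ consist of $Z_{\ell,\ell}$ and all the points $f_j$. The anchor has
members centered at $0$, $-Le_1$ and $-Le_2$. Relation \eqref{eq:ends}
follows from \eqref{eq:opposite}. For each ordered pair $(p,q)$ of neighbors,
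Lemma~\ref{lem:contacts} and Lemma~\ref{lem:bounded}(a) give a segment from
$p$ to one of those three centers whose distance from $q$ is at most
\[
1+\frac{2J}{L-J}\le\delta.
\]
Thus \eqref{eq:steps} holds by Lemma~\ref{lem:distance}, and
$\mathcal F(Z,\delta)$ is NS by Lemma~\ref{lem:anchor}.

The family has $n_0=2\ell+2J-N+2$ members, and $w_1(Z)=w_2(Z)=L+J$. By
\eqref{eq:widths},
\[
\Pi(Z,\delta)=8\ell+7.2J+8=4n_0+4N-0.8J.
\]
The bound $J<\E N+1$ gives
\[
n_0\le36.2J-N+4<98N+41,\qquad4N-0.8J>1.82N-0.8.
\]

Given $n\ge139$, choose $N=\lfloor(n-41)/98\rfloor$. Then $N\ge1$,
$N\ge(n-138)/98$ and $n_0\le n$. Add $n-n_0$ members to the horizontal row.
The resulting NS-family has $n$ members and perimeter greater than
\[
4n+\frac{1.82\,(n-138)}{98}-0.8>4.018\,n-4.
\]
For $n\le138$ a straight row suffices, since $4n+4>4.018n-4$. This proves
\eqref{eq:main}.

Finally, suppose that $Q\subseteq M\subseteq\sigma Q$. Let $Z'$ be the set of
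centers of the family just constructed, dilated so that its members are
translates of $Q$. Enlarging the members of an NS-family preserves
non-separability, so $(z+M)_{z\in Z'}$ is NS. Since
$\|\cdot\|_M\ge\sigma^{-1}\|\cdot\|_Q$, Lemma~\ref{lem:perimeter} gives
\[
\per_M(\conv Z')\ge\frac{\per_Q(\conv Z')}{\sigma}
\ge\frac{4.018\,n-12}{\sigma}.
\]
A second application of that lemma proves \eqref{eq:near}. The coefficient
of $n$ exceeds $4$ when $\sigma<1.0045$.
\end{proof}

\section{Simplices in higher dimensions}\label{sec:simplices}

In the plane, most members are spent on the anchor. In higher dimensions one
large simplex can serve as the anchor for many chains, each lying in its own
coordinate plane.

\begin{proof}[Proof of Theorem~\ref{thm:simplices}]
Put $\Delta=\conv\{0,-e_1,\ldots,-e_d\}$ and $L=\kappa J$. Take $N$ large
enough that $L\ge J+1$. The anchor is the single simplex $L\Delta$. For each
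$i=1,\ldots,k$, place a copy of the points \eqref{eq:chain} in the plane
spanned by $e_{2i-1},e_{2i}$. To each such point $q$ assign the member
\[
P(q)=q+t(q)\Delta,\qquad t(q)=1+\frac{q^-}{L-J}.
\]
This simplex contains $q-\alpha e_r$ for every $r$ and every
$0\le\alpha\le t(q)$.

We check that each copy is a chain anchored at $L\Delta$. Its end members
contain opposite points by \eqref{eq:opposite}, so \eqref{eq:ends} holds.
Let $(p,q)$ be an ordered pair of neighbors. In case (I) of
Lemma~\ref{lem:contacts}, the segment from $p\in P(p)$ to $0\in L\Delta$
meets $P(q)$. In case (II), the segment from $p-e_s\in P(p)$ to
$-Le_s\in L\Delta$ meets $P(q)$ by Lemma~\ref{lem:bounded}(b). This proves
\eqref{eq:steps}, and Lemma~\ref{lem:anchor} shows that the family is NS.

A homothet $b+\mu\Delta$ with $\mu>0$ consists of the points $z$ satisfying
$z\le b$ coordinatewise and $\sum_r(b_r-z_r)\le\mu$. Suppose that it contains
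the family. The ends of the chains give $b_r\ge J$ for $r\le2k$, and the
origin gives $b_r\ge0$ for the other $r$. Taking $z=-Le_1$, we obtain
\begin{equation}\label{eq:container}
\mu\ge2kJ+L=(2k+\kappa)J.
\end{equation}

The sum of the homothety ratios is
\[
S=L+k\Bigl(2J-N+1+\frac{2}{L-J}\sum_{j=N}^Jjh_j\Bigr).
\]
Let $N\to\infty$. By \eqref{eq:J}, we have $N/J\to\E^{-1}$ and
\[
\frac1{J^2}\sum_{j=N}^Jjh_j\longrightarrow
\int_{1/\E}^1x(1+\log x)\,dx=\frac{1+\E^{-2}}4.
\]
Hence $S/J$ tends to the denominator in \eqref{eq:simplices}. Together with
\eqref{eq:container}, this proves that inequality.

For $k=4$ and $\kappa=5$ the denominator is less than $12.0962$, and
$13/12.0962>1.0747$. The last assertion follows by taking
$k=\lfloor d/2\rfloor$ and $\kappa=1+\sqrt k$.
\end{proof}

\section{The limiting curve and the remaining cases}\label{sec:limit}

After scaling by $1/J$, the chains \eqref{eq:chain} converge to a curve made
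of the segment from $(0,\E^{-1})$ to $(\E^{-1},0)$, the arc
\[
y=-x(1+\log x)\qquad(\E^{-1}\le x\le1),
\]
and the reflection of this arc in the diagonal. The chain reaches a distance
$J$ beyond the anchor in each of two coordinates while using only about
$(2-\E^{-1})J$ members. The saving comes from the middle segment, whose
members serve both coordinates. The two arcs give no saving themselves, but
they bring the ends into the opposite positions required by
\eqref{eq:ends}.

The conjecture \eqref{eq:conjecture} is false as stated, but our examples
concern only norms close to that of a parallelogram. We do not know whether
it holds for the Euclidean disk. The least cardinality of a counterexample
lies between four and ten, and is not determined here. The coefficient in
\eqref{eq:main} has not been optimized; projecting onto the two axes gives
only $\Pi_n(Q)\le8n$ in the other direction. Finally,
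Theorem~\ref{thm:simplices} shows that any dimension-free upper bound for
$\lambda^{(d)}$ is at least $2\E/(2\E-1)$. It does not decide whether such a
bound exists.

\end{document}
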